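\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\lowtwo}{\mathit{low2}}
\newcommand{\depth}{\mathit{depth}}

\begin{document}

\title{Computing the $4$-Edge-Connected Components of a Graph\\ from Intervals of a Vertex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the $4$-edge-connected components of an undirected multigraph can be computed deterministically in linear time. The proof combines a depth-first vertex order, in which the relevant cuts are generated by intervals, with a single lemma on sequences of sets. The algorithm needs only graph search, linked lists and radix sort, and it works directly on graphs that are not $3$-edge-connected.
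\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $G=(V,E)$ is an undirected graph, $n=|V|$ and $m=|E|$. Parallel edges are allowed, and loops are discarded whenever they arise. The \emph{cut} $\delta(X)$ of a set $X\subseteq V$ consists of the edges with exactly one end in $X$. We call $X$ \emph{small} if $|\delta(X)|\le 3$, and we say that $X$ \emph{separates} two vertices if it contains exactly one of them. Vertices $x$ and $y$ are \emph{$4$-edge-connected}, written $x\equiv_G y$, if no small set separates them. Equivalently, they stay connected after the deletion of any set of at most three edges. The classes of $\equiv_G$ are the \emph{$4$-edge-connected components} of $G$. The definitions for other values of $k$ in place of $4$ are analogous.

Linear-time algorithms for the $k$-edge-connected components with $k\le3$ are classical \cite{GI,HT,NI,Tarjan,Tsin}. For $k=4$, the bounds stood for a long time at $O(m+n\alpha(m,n))$ for $3$-edge-connected graphs \cite{GI,KTDC} and $O(m+n\log n)$ in general \cite{DW}. Linear time was reached in 2021 by Georgiadis, Italiano and Kosinas \cite{GIK} and, independently, by Nadara, Radecki, Smulewicz and Soko{\l}owski \cite{NRSS}. Both algorithms use the disjoint-set structure of Gabow and Tarjan \cite{GT}. Georgiadis et al.\ \cite{GIK2} then gave a simpler algorithm, which avoids that structure and runs on a pointer machine. By much longer arguments, Kosinas \cite{Kosinas} obtained linear time for $k=5$, and Korhonen \cite{Korhonen} for every fixed $k$.

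The simplest proofs for $k=4$ that we know of are those in \cite{GIK2,NRSS}. Like \cite{GIK}, they have three stages. The first computes the $3$-edge-connected components and the cactus of $2$-edge cuts, in order to reduce to $3$-edge-connected graphs \cite{Dinitz}. The second lists the $3$-edge cuts by a case analysis on a depth-first search (DFS) tree, supported by a number of auxiliary tree parameters. The third turns this list into components, by splitting the graph or by building a tree of cuts.

\paragraph*{Our results and techniques}
We give a new proof of the main theorem of \cite{GIK,NRSS}. As in those papers, the model is a RAM with words of logarithmic size.

\begin{theorem}
\label{thm:main}
The $4$-edge-connected components of an undirected multigraph can be computed deterministically in $O(m+n)$ time. In particular, $4$-edge connectivity can be tested in $O(m+n)$ time.
\end{theorem}

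Our proof has no reduction to $3$-edge-connected graphs, uses one auxiliary tree parameter, and never lists the cuts. We first order the vertices so that every small set whose cut contains a non-tree edge of a DFS-tree can be replaced by small \emph{intervals} of the order (Section~\ref{sec:dfs}). We then show that, for any order, the partition of $V$ defined by all small intervals can be found in linear time (Section~\ref{sec:intervals}). This takes two applications of one lemma: the first finds enough intervals, and the second finds the partition. The other small sets survive the contraction of the non-tree edges, so they are handled by recursion (Section~\ref{sec:4ecc}).

Several ingredients come from earlier work. The recursion on the graph with its non-tree edges contracted is due to Nadara et al.\ \cite{NRSS}. The description of cuts by the sets $B(v)$ and their symmetric differences appears in \cite{GIK,NRSS,PT}. Ordering children by low points goes back to Hopcroft and Tarjan \cite{HT}, and the removal of degree-two vertices is a standard step for $k=3$ \cite{NI,Tsin}. The case $k=0$ of Lemma~\ref{lem:close} is the idea of Johnson, Pearson and Pingali \cite{JPP} of naming a set of edges by its newest element and its size. To our knowledge, the reduction to intervals (Proposition~\ref{prop:order}) and the algorithm for intervals (Lemma~\ref{lem:close} for $k>0$, and Proposition~\ref{prop:partition}) are new.

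\section{An order defined on a DFS-tree}
\label{sec:dfs}

We write $\sd$ for symmetric difference, and we use two immediate facts. First, $\delta(X\sd Y)=\delta(X)\sd\delta(Y)$. Second, if a symmetric difference of sets separates two vertices, then so does one of the sets.

Suppose that $G$ is connected, and fix a DFS-tree $T$ with root $r$. We denote the parent of $v$ by $p(v)$, and the set of descendants of $v$, including $v$, by $T(v)$. Every edge outside $T$ joins a vertex $x$ to a proper ancestor $y$ of $x$. We call it a \emph{back-edge}, write it as $(x,y)$, and say that it \emph{starts} at $x$. For $v\ne r$, let $B(v)$ be the set of back-edges $(x,y)$ with $x\in T(v)$ and $\depth(y)<\depth(v)$. Then
\[
\delta(T(v))=\{(v,p(v))\}\cup B(v).
\]

Let $\lowtwo(v)$ be the second smallest value of $\depth(y)$, counted with multiplicity, over all back-edges $(x,y)$ that start in $T(v)$. If there are fewer than two such edges, let $\lowtwo(v)=\infty$. For $v\neq r$ and $c\in T(v)$, the definition gives
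\begin{equation}
\label{eq:low2}
\lowtwo(c)<\depth(v)\iff\text{at least two edges of $B(v)$ start in $T(c)$.}
\end{equation}

Now traverse $T$ a second time, and at every non-leaf vertex \emph{visit last a child of minimum $\lowtwo$}. Number the vertices $1,\dots,n$ in the preorder of this traversal. We call this the \emph{$\lowtwo$ order}. It takes $O(m+n)$ time to compute, because the two smallest depths for $v$ are found among those for its children and those of the back-edges that start at $v$.

An \emph{interval} is a set of consecutively numbered vertices. Every $T(v)$ is an interval, and if $c$ is the last child of $z$, then $T(c)$ is a suffix of $T(z)$.

\begin{lemma}
\label{lem:suffix}
Let $u$ and $v$ be distinct vertices other than $r$, with $|B(u)\sd B(v)|\le1$ and $|B(u)\cap B(v)|\ge2$. Then $T(u)\sd T(v)$ is an interval.
\end{lemma}
\begin{proof}
An edge of $B(u)\cap B(v)$ starts in both $T(u)$ and $T(v)$, so we may assume that $u$ is a proper descendant of $v$. Let $c\ne v$ be a vertex on the tree path from $u$ to $v$, and let $c'$ be any sibling of $c$. The edges of $B(u)\cap B(v)$ start in $T(u)\subseteq T(c)$. The edges of $B(v)$ that start in $T(c')$ are not in $B(u)$, so there is at most one of them. By \eqref{eq:low2},
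\[
\lowtwo(c)<\depth(v)\le\lowtwo(c').
\]
Thus every such $c$ is the last child of its parent. It follows that $T(u)$ is a suffix of $T(v)$, and so $T(v)\setminus T(u)$ is an interval.
\end{proof}

\begin{proposition}
\label{prop:order}
Let $X$ be a small set such that $\delta(X)$ contains a back-edge. If $X$ separates $x$ and $y$, then some small interval separates $x$ and $y$.
\end{proposition}
\begin{proof}
By passing to the complement, we may assume that $r\notin X$. Let $U$ be the set of vertices $v$ whose tree-edge $(v,p(v))$ is in $\delta(X)$. A vertex lies in $X$ exactly when its tree path to $r$ contains an odd number of these edges. Hence $X$ is the symmetric difference of the sets $T(v)$, $v\in U$. We have $U\neq\emptyset$ because $X\ne\emptyset$, and $|U|\le2$ because $\delta(X)$ contains a back-edge.

If $U=\{v\}$, then $X=T(v)$ is itself an interval. So let $U=\{u,v\}$. The back-edges in $\delta(X)$ are those of $B(u)\sd B(v)$, and therefore $|B(u)\sd B(v)|=1$. If $|B(u)\cap B(v)|\ge2$, then $X$ is an interval by Lemma~\ref{lem:suffix}. Otherwise $|B(u)\cup B(v)|\le2$, so $T(u)$ and $T(v)$ are both small intervals. Since $X=T(u)\sd T(v)$, one of them separates $x$ and $y$.
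\end{proof}

\section{Computing the partition defined by the small intervals}
\label{sec:intervals}

The DFS-tree plays no role in this section. There can be quadratically many small intervals, so we will find $O(n)$ of them that generate the rest.

\subsection{Close sets in a contiguous sequence}

A sequence of sets $C_1,\dots,C_N$ is \emph{contiguous} if every element $e$ of their union has indices $s(e)\le t(e)$ such that $e\in C_a$ exactly when $s(e)\le a\le t(e)$. Such a sequence is given to an algorithm as the list of the pairs $(s(e),t(e))$. Two indices $a$ and $b$ are \emph{$k$-close} if $|C_a\sd C_b|\le k$.

\begin{lemma}
\label{lem:close}
Fix an integer $k\ge0$. Given a contiguous sequence $C_1,\dots,C_N$ with $M$ elements in its union, we can construct in $O(N+M)$ time a graph $H$ on $\{1,\dots,N\}$, with $O(N)$ edges, such that adjacent indices are $k$-close and any two $k$-close indices are joined by a path.
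\end{lemma}
\begin{proof}
Add one dummy element to all the sets. This changes no symmetric difference, and it makes every intersection $C_a\cap C_b$ nonempty. Number the elements $1,\dots,M+1$ in non-decreasing order of $s$. For $f\in C_a$, let $C_a[f]=\{e\in C_a\mid e\le f\}$. We say that the index $a$ \emph{holds the key} $(f,q)$, where $q$ is a positive integer, if
\[
f\in C_a\qquad\text{and}\qquad |C_a|-k\le q\le|C_a[f]|.
\]
Keys have two properties.
\begin{enumerate}
\item[(i)] \emph{If $a$ and $b$ both hold $(f,q)$, then $|C_a\sd C_b|\le|C_a|+|C_b|-2q$.}

Assume that $a\le b$. Every $e\in C_b[f]$ satisfies $s(e)\le s(f)\le a\le b\le t(e)$, and so it belongs to $C_a$. Hence $|C_a\cap C_b|\ge|C_b[f]|\ge q$.

\item[(ii)] \emph{If $a$ and $b$ are $k$-close, then they both hold a key $(f,q)$ with $|C_a|+|C_b|-2q\le k$.}

Take $f=\max(C_a\cap C_b)$ and $q=|C_a\cap C_b|$. Then $|C_a|+|C_b|-2q=|C_a\sd C_b|\le k$. The index $a$ holds $(f,q)$ because $|C_a|-q=|C_a\setminus C_b|\le k$ and $C_a\cap C_b\subseteq C_a[f]$. The same applies to $b$.
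\end{enumerate}

We construct $H$ as follows. For every key $(f,q)$ that has a holder, choose a holder $h$ with $|C_h|$ minimum, and join $h$ to every other holder $a$ with $|C_a|+|C_h|-2q\le k$. By (i), adjacent indices are $k$-close. Now let $a$ and $b$ be $k$-close, and let $h$ be the holder chosen for the key given by (ii). Since $|C_h|\le|C_b|$, the index $a$ is equal or adjacent to $h$. By symmetry, so is $b$.

It remains to bound the time. Bucket-sort the elements by $s$ and by $t$. For $a=1,\dots,N$, maintain $C_a$ as an increasing doubly linked list, together with its size: delete the elements with $t(e)=a-1$, and append those with $s(e)=a$. If $a$ holds $(f,q)$, then $f$ is one of the last $k+1$ entries of the list, and $q$ has at most $k+1$ possible values. So $a$ holds at most $(k+1)^2$ keys, and we read them off the end of the list in constant time. One radix sort groups the $O(N)$ triples $(f,q,a)$ by key, and two scans of each group produce the edges of $H$.
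\end{proof}

\subsection{Two applications of the lemma}

Let the vertices of $G$ be numbered $1,\dots,n$ in any way. The \emph{interval partition} of $G$ puts two vertices in the same class if and only if no small interval separates them.

\begin{proposition}
\label{prop:partition}
The interval partition can be computed in $O(m+n)$ time.
\end{proposition}
\begin{proof}
For $a=1,\dots,n+1$, let $L_a=\{x\in V\mid x<a\}$ and $C_a=\delta(L_a)$. An edge with ends $x<y$ belongs to $C_a$ exactly when $x<a\le y$, so this sequence is contiguous. The intervals are the sets $L_a\sd L_b$ with $a\neq b$, and $\delta(L_a\sd L_b)=C_a\sd C_b$. Thus $L_a\sd L_b$ is small if and only if $a$ and $b$ are $3$-close.

Apply Lemma~\ref{lem:close} with $k=3$, and let $\mathcal I$ consist of the intervals $L_a\sd L_b$ for the edges $\{a,b\}$ of $H$. These are $O(n)$ small intervals. Every small interval $L_a\sd L_b$ is a symmetric difference of members of $\mathcal I$, namely those along a path from $a$ to $b$ in $H$. Hence two vertices are separated by a small interval if and only if they are separated by a member of $\mathcal I$.

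For $x=1,\dots,n$, let $D_x=\{I\in\mathcal I\mid x\in I\}$. Then $x$ and $y$ are in the same class if and only if $D_x=D_y$. The sequence $D_1,\dots,D_n$ is contiguous, and it is given by the endpoints of the intervals in $\mathcal I$. Apply Lemma~\ref{lem:close} to it with $k=0$. The connected components of the resulting graph are the classes.
\end{proof}

\section{Computing the components in linear time}
\label{sec:4ecc}

Each connected component can be treated on its own, so we assume that $G$ is connected.

\subsection{Reduction to minimum degree three}

\begin{lemma}
\label{lem:degree}
In $O(m+n)$ time we can construct a graph $G_1$ on a subset of $V$, with at most $m$ edges, that is either empty or connected with minimum degree at least $3$. The $4$-edge-connected components of $G$ are those of $G_1$, together with the singletons $\{z\}$ for the vertices $z$ outside $G_1$.
\end{lemma}
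\begin{proof}
Let $z$ have degree at most $2$. Then $\{z\}$ is small, so it is a $4$-edge-connected component. Delete $z$, and if it had two distinct neighbors, join them by a new edge. For every $X\subseteq V\setminus\{z\}$, the size of the cut of $X$ in the new graph is
\[
\min\{\,|\delta_G(X)|,\ |\delta_G(X\cup\{z\})|\,\}.
\]
Indeed, both numbers count the edges of $\delta_G(X)$ that avoid $z$, plus one if $X$ separates two neighbors of $z$. So the step preserves both connectivity and $4$-edge connectivity among the remaining vertices. It increases neither the number of edges nor any degree.

Repeat this step as long as it applies. With doubly linked adjacency lists and a queue of the vertices of degree at most $2$, each step takes constant time.
\end{proof}

\subsection{Contracting the back-edges}

Fix a DFS-tree of a connected graph $G$, and let $\mathcal P$ be the interval partition of $G$ for the $\lowtwo$ order. Let $G'$ be obtained from $G$ by contracting all back-edges, and let $\pi(x)$ be the vertex of $G'$ that contains $x$. The graph $G'$ is connected. It has at most $n-1$ edges, since only tree-edges survive.

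\begin{lemma}
\label{lem:contract}
We have $x\equiv_G y$ if and only if $x$ and $y$ are in the same class of $\mathcal P$ and $\pi(x)\equiv_{G'}\pi(y)$.
\end{lemma}
\begin{proof}
The sets $X\subseteq V$ whose cut contains no back-edge are exactly the sets $\pi^{-1}(X')$ with $X'\subseteq V(G')$, and for these $\delta_G(X)=\delta_{G'}(X')$. So a small set of this kind separates $x$ and $y$ if and only if $\pi(x)\not\equiv_{G'}\pi(y)$. If any other small set separates $x$ and $y$, then they are in different classes of $\mathcal P$, by Proposition~\ref{prop:order}. Conversely, vertices in different classes of $\mathcal P$ are separated by a small set.
\end{proof}

Algorithm~\ref{alg:main} puts the pieces together.

\begin{algorithm}[!h]
\caption{\textsf{Components$(G)$, for a connected graph $G$}}
\label{alg:main}
\DontPrintSemicolon
remove vertices of degree at most $2$ to obtain $G_1$ (Lemma~\ref{lem:degree})\;
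$\mathcal S\leftarrow$ the singletons of the removed vertices\;
\lIf{$G_1$ is empty}{\Return $\mathcal S$}
compute a DFS-tree of $G_1$ and its $\lowtwo$ order\;
$\mathcal P\leftarrow$ the interval partition of $G_1$ (Proposition~\ref{prop:partition})\;
contract the back-edges of $G_1$ to obtain $G'$ and $\pi$\;\label{line:contract}
$\mathcal Q\leftarrow\textsf{Components}(G')$\;
group the vertices $x$ of $G_1$ by the pair (class of $x$ in $\mathcal P$, class of $\pi(x)$ in $\mathcal Q$)\;\label{line:group}
\Return these groups together with $\mathcal S$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G_1$ is nonempty, then it has minimum degree at least $3$ and at most $m$ edges, so it has at most $2m/3$ vertices. Hence $G'$ has fewer than $2m/3$ edges. Correctness follows by induction on $m$, from Lemma~\ref{lem:degree} and from Lemma~\ref{lem:contract} applied to $G_1$.

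In every call we number the vertices and the classes consecutively from $1$. Line~\ref{line:contract} amounts to finding the connected components of the graph of back-edges, and line~\ref{line:group} is a radix sort. As $n\le m+1$, a call takes $O(m+1)$ time apart from its recursive call. The number of edges drops by a factor of at least $3/2$ from one call to the next, so the total time is $O(m+1)$ for a connected graph, and $O(m+n)$ in general. Finally, $G$ is $4$-edge-connected if and only if it has only one $4$-edge-connected component.
\end{proof}

\subsection{Listing the $3$-edge cuts}

The algorithms of \cite{GIK,GIK2,NRSS} also list the $3$-edge cuts of a $3$-edge-connected graph. Theorem~\ref{thm:main} does not need this list, but our method provides it too. Here we use one classical fact: a $3$-edge-connected graph has $O(n)$ cuts of size $3$ \cite{DKL,NIbook}.

\begin{proposition}
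The $3$-edge cuts of a $3$-edge-connected graph can be listed in $O(m+n)$ time.
\end{proposition}
\begin{proof}
Let $n\ge2$, so that the minimum degree is at least $3$. The $3$-edge cuts without a back-edge are those of $G'$, which is $3$-edge-connected or a single vertex, and has fewer than $2m/3$ edges. We list these recursively. It therefore suffices to list the $3$-edge cuts with a back-edge in $O(m)$ time.

Write such a cut as $\delta(X)$ with $r\notin X$; this determines $X$. Since $|B(v)|\ge2$ for all $v\neq r$, the last case in the proof of Proposition~\ref{prop:order} cannot occur, and $X$ is an interval. So, in the notation of Proposition~\ref{prop:partition}, the cut is $C_a\sd C_b$ for a unique $3$-close pair with $2\le a<b$. Every $3$-close pair other than $\{1,n+1\}$ gives a side of a $3$-edge cut, so there are $O(n)$ such pairs.

In the proof of Lemma~\ref{lem:close}, let the radix sort also order the holders $a$ of each key $(f,q)$ by $|C_a|$. Then we can list all pairs of holders with $|C_a|+|C_b|-2q\le3$, in constant time per holder and per pair. By (i) and (ii), this lists exactly the $3$-close pairs, each $O(1)$ times. We remove duplicates by radix sort, and discard the pairs that contain the index $1$.

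For a remaining pair $a<b$, the set $C_b\setminus C_a$ consists of the edges $e\in C_b$ with $s(e)>a$. These are among the last three entries of the list for $C_b$, which we record during the sweep. A sweep in the opposite direction gives $C_a\setminus C_b$. We output $C_a\sd C_b$ if it contains a back-edge.
\end{proof}

\end{document}
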